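# A short self-contained proof of the Cholak–Harrington Conversion Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak and Harrington proved that an automorphism of the lattice of c.e. sets can be altered inside any given c.e. set so that it becomes $\Delta^0_3$ there. We prove this from first principles, without $\mathcal L$-patterns, extendible algebras or trees of strategies. The proof improves "$\Delta^0_3$" to "computable".

## 1. Introduction

Let $\mathcal E$ be the lattice of computably enumerable (c.e.) sets. For c.e. $A$, let $\mathcal L^*(A)$ and $\mathcal E^*(A)$ be the lattices of c.e. supersets and c.e. subsets of $A$, modulo finite sets.

An automorphism of $\mathcal E$ permutes the singletons. We therefore identify it with a permutation $p$ of $\omega$ such that $W$ is c.e. iff $pW$ is c.e. Every automorphism of $\mathcal E$ modulo finite sets is also induced by such a permutation [9].

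**Conversion Theorem** (Cholak–Harrington [6, Theorem 6.3]). *If $A$ and $\hat A$ are automorphic via $\Psi$, then they are automorphic via some $\Lambda$ that agrees with $\Psi$ on $\mathcal L^*(A)$ and is $\Delta^0_3$ on $\mathcal E^*(A)$.*

**The previous proof.** The only proof I know is the original one, surveyed in [3]. It combines:

- the Restriction Theorem of [5], which rests on the special $\mathcal L$-patterns of [4];
- Soare's Extension Theorem [9];
- a strengthening of Cholak's Translation Theorem [1];
- the theory of extendible algebras and a further tree construction [6].

**What is new.** Call a bijection $q:A\to\hat A$ *effective* if there are computable $f,g$ such that, for all $e$,
$$q(W_e\cap A)=^*W_{f(e)},\qquad q^{-1}(W_e\cap\hat A)=^*W_{g(e)}.$$

**Theorem 1.** *Let $p$ be an automorphism of $\mathcal E$, let $A$ be c.e., and let $\hat A=pA$. There is an automorphism $\lambda$ that agrees with $p$ at every point outside $A$ and restricts to an effective bijection $A\to\hat A$.*

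This contains the Conversion Theorem. None of the results listed above is assumed.

- Section 3 gives a new proof of the Restriction Theorem, in which one diagonalization replaces the $\mathcal L$-patterns.
- Section 4 proves the form of Soare's Extension Theorem that we need, using four rules and compactness.
- Section 5 connects the two by a direct labelling.

**Borrowed ideas.** Entry sets, supports and the final gluing step come from [6]. Lemma 4 was suggested by the use of prompt simplicity in [6, §8]. Lemma 3 is a form of the $\Sigma^0_3$ case of the Harrington–Nies ideal definability lemma [7]. States and revocable lists of states go back to Soare [9]. Emptying a state on one side because it is emptied on the other comes from [2, 8].

## 2. Conventions

A number enumerated at stage $s$ is less than $s$. Given an enumeration of $M$, let $t(x)$ be the stage at which $x$ enters $M$.

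A *split* of $M$ is a c.e. set $X\subseteq M$ with $M-X$ c.e. The splits form a Boolean algebra $\mathcal S(M)$. The *entry set*
$$W_e\searrow M=\{x\in M:x\in W_{e,t(x)}\}$$
is a split, and $(W_e-M)\cup(W_e\searrow M)$ is c.e., uniformly in $e$.

A set is *small* in $M$ if it is contained in a computable subset of $M$. A small split is computable. For splits, write $X\le Y$ if $X-Y$ is computable. **All ideals of $\mathcal S(M)$, including generated ideals, are required to contain the computable subsets of $M$.**

Sets are named by c.e. indices, and $\Sigma^0_3$ means c.e. in $\emptyset''$. The oracle $\emptyset''$ can decide inclusions, list the splits and the computable subsets of $M$, and perform Boolean operations on splits. So a family of splits listed by $\emptyset''$ generates a $\Sigma^0_3$ ideal.

## 3. Automorphisms are $\Delta^0_3$ on splits

Throughout this section $p$ is an arbitrary automorphism.

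**Lemma 2.** *From enumerations of $M$ and $V$ one can uniformly enumerate $V^+\supseteq V$ such that $M-V^+$ is finite and*
$$M\subseteq V^+\ \Longrightarrow\ M-V\text{ is small in }M.$$
*Stage $s$ of this enumeration uses the given enumerations only through stage $s$.*

*Proof.* When $x$ enters $M$, put it into $Z$ iff $M_x-Z\not\subseteq V_{t(x)}$. Since $x<t(x)$, membership in $Z$ has already been decided on $M_x$. Let $V^+=V\cup Z$.

If some $y$ lies in $M-V^+$, then every $x\in M$ with $x\ge t(y)$ lies in $Z$. So $M-V^+$ is finite.

Otherwise, given $x$, we can find $s$ with $M_x-Z\subseteq V_s$. Then $x$ cannot enter $Z$ after stage $s$. So $Z$ is computable, and $M-V\subseteq Z\subseteq M$. ∎

**Lemma 3.** *If $I$ is a $\Sigma^0_3$ ideal of $\mathcal S(M)$, then $pI$ is a $\Sigma^0_3$ ideal of $\mathcal S(pM)$.*

*Proof.* Choose a computable $h$ such that $W_e\in I$ iff $W_{h(e,k)}$ is infinite for some $k$. The sets $\{x\in W_e\cap M:x<|W_{h(e,k)}|\}$ form a uniformly c.e. list of $I$. Taking finite unions gives a uniformly c.e. chain $X_0\subseteq X_1\subseteq\cdots$ cofinal in $I$. Define the c.e. sets
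$$V_n=W_n\cup X_n,\qquad N=\bigcup_m\Big(X_m\cap\bigcap_{n<m}V_n^+\Big).$$
Then $X_m\subseteq^*N\subseteq V_n^+$ for all $m,n$.

Conversely, suppose a split $X$ satisfies $X\subseteq^*N$. Choose $n$ with $W_n=M-(X\cap N)$. Then $M\subseteq V_n^+$, so $(X\cap N)-X_n$ is small, and $X\in I$.

Thus $I=\{X\in\mathcal S(M):X\subseteq^*N\}$. Hence $pI$ is defined by the $\Sigma^0_3$ condition $\hat X\subseteq^*pN$. ∎

A split $T$ of $L$ *supports* a set $W$ if $T=V\cap L$ for some c.e. $V\supseteq W-L$. For example, $W_e\searrow L$ supports $W_e$. Given an ideal $J$, a support $S$ of $W$ is *least modulo $J$* if $S-T\in J$ for every support $T$ of $W$.

**Lemma 4.** *For every c.e. $M$ there are a c.e. set $L\subseteq M$, a uniformly c.e. partition $L=\bigsqcup_kL_k$, a $\Sigma^0_3$ ideal $J$ of $\mathcal S(L)$, and uniformly c.e. splits $S_e$ of $L$, one of which is $L$, such that:*

*(a) If $X\in\mathcal S(M)$ is noncomputable, then $X\cap L_k\notin J$ for all $k$. In particular, $X\cap L_k$ is noncomputable.*

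*(b) $S_e$ is a least support of $W_e\cap M$ modulo $J$.*

*Proof.* List all pairs $(\sigma_i,k_i)\in2^{<\omega}\times\omega$. For each $i$ we choose at most one number $x_i$. Alongside, we apply Lemma 2 to the sets $V_n=W_n\cup\{x_i:i<n\}$.

Wait for a previously unchosen $x$ that has appeared in $M\cap\bigcap_{n\le i}V_n^+$ and whose current memberships in $W_0,\dots,W_{|\sigma_i|-1}$ are given by $\sigma_i$. Then let $x_i=x$ and immediately enumerate it into $L_{k_i}$ and $L$. Note that $L\subseteq V_n^+$ for every $n$.

Let $S_e=W_e\searrow L$. We use a standard enumeration $W_{d,s}$ of $M$, so $S_d=L$. Let $J$ be generated by the sets
$$S_a-S_b\qquad\text{with }W_a\cap M\subseteq W_b\cup L.$$
This ideal is $\Sigma^0_3$. Since $S_b\subseteq W_b\cap L$, (b) holds.

For (a), we first show that $X-L$ is infinite. Otherwise take $W_n=M-(X\cap L)$. Then $M\subseteq V_n^+$, so $X=^*M-V_n$ is small, a contradiction.

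Now suppose that $X\cap L_k$ is covered by a computable $R\subseteq L$ and finitely many generators $S_a-S_b$. Let $W_c=X-R$. Choose a string $\sigma$, longer than $c$ and all these $a,b$, that gives the final memberships of infinitely many elements of $X-L$. Then $\sigma(c)=1$, and $\sigma(a)\le\sigma(b)$ for each of these generators.

Take $i$ with $(\sigma_i,k_i)=(\sigma,k)$. Since each $M-V_n^+$ is finite, $x_i$ is eventually chosen. It lies in $(X\cap L_k)-R$ and in none of these generators, a contradiction. ∎

The next two proofs use the following observation. To show that $pX\le pY$ is $\Sigma^0_3$, it suffices to give a test, $\Sigma^0_3$ in an index of $pX$, that succeeds *if* $X\subseteq Y$ and *only if* $X\le Y$. Indeed, $pX\le pY$ then holds iff the test succeeds on $pX-R$ for some computable $R\subseteq pX$.

We first treat increasing chains. The idea is to build a single set $Q$ that is a symmetric difference of $n$ least supports over the $n$th member of the chain, and nowhere beyond it.

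**Lemma 5.** *Let $Y_0\subseteq Y_1\subseteq\cdots$ be a $\emptyset''$-computable sequence of splits of a c.e. set $C$. Then the relation $\hat X\le pY_n$, for $\hat X\in\mathcal S(pC)$ and $n\in\omega$, is $\Sigma^0_3$.*

*Proof.* Apply Lemma 4(a) to $C$, indexing the pieces by finite tuples. This gives
$$M=\bigsqcup_{\alpha\in\omega^{<\omega}}M_\alpha\subseteq C$$
such that every noncomputable split of $C$ meets every $M_\alpha$ in a noncomputable set.

Next apply Lemma 4 **to $pM$**, and pull the result back by $p^{-1}$. We obtain $L\subseteq M$, an ideal $J$ of $\mathcal S(L)$, and splits $S_e$ with these properties:

- $J$ is $\Sigma^0_3$, by Lemma 3.
- If $Z\in\mathcal S(M)$ and $Z\cap L\in J$, then $Z$ is computable.
- $S_e$ is a least support of $B_e=M\cap p^{-1}W_e$ modulo $J$. The $B_e$ run through all c.e. subsets of $M$.
- One of the $S_e$ is $L$, and the *images* $pS_e$ are uniformly c.e.

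Fix any enumeration of $L$, and let $T_e=W_e\searrow L$. Put
$$U_i=\bigcup_{|\alpha|>i}(M_\alpha\cap W_{\alpha(i)}),\qquad Q_i=\bigcup_{|\alpha|>i}(M_\alpha\cap T_{\alpha(i)}),$$
$$Q=\{x\in L:x\text{ lies in an even number of the }Q_i\}.$$
Given $x\in L$, we can compute the $\alpha$ with $x\in M_\alpha$ and decide whether $x\in T_e$. So $Q$ and the $Q_i$ are splits of $L$. Moreover $Q_i$ supports $U_i$, because $(U_i-L)\cup Q_i$ is c.e.

Let $I$ be the $\Sigma^0_3$ ideal generated by $J$ and the following sets:

1. $Y_m\cap L\cap\bigcup_{|\alpha|\ge m}M_\alpha$, for every $m$;
2. $Q_i-T$, for every $i$ and every support $T$ of $U_i$.

For $X\in\mathcal S(C)$, our test is
$$\exists e_0,\dots,e_{n-1}\quad X\cap(Q\,\triangle\,S_{e_0}\triangle\cdots\triangle\,S_{e_{n-1}})\in I.\tag{$*$}$$
Applying $p$ and Lemma 3 shows that $(*)$ is $\Sigma^0_3$ in $n$ and an index of $pX$.

*Suppose $X\subseteq Y_n$.* If $n=0$, then $X\cap L\in I$ by (1), so $(*)$ holds. If $n>0$, then on $X$, apart from a set of type (1), $Q$ agrees with the $n$-term expression
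$$L\,\triangle\,Q_0\triangle\cdots\triangle\,Q_{n-2}.$$
By (2), each $Q_i$ equals a least support of $U_i$ modulo $I$. So each term equals some $S_e$ modulo $I$, and $(*)$ holds.

*Suppose $(*)$ holds.* Choose $\alpha$ of length $n$ such that, for all $i<n$,
$$W_{\alpha(i)}\supseteq B_{e_i}-L,\qquad W_{\alpha(i)}\cap L=S_{e_i}.$$
Then $T_{\alpha(i)}$ is contained in $S_{e_i}$ and supports $B_{e_i}$. So $T_{\alpha(i)}=S_{e_i}$ modulo $J$.

Let $Z=(X-Y_n)\cap M_\alpha$. We check that every generator of $I$ meets $Z$ in a member of $J$.

- Sets of type (1) miss $Z$. If $m\le n$ they lie in $Y_n$, and if $m>n$ they miss $M_\alpha$.
- Sets of type (2) with $i\ge n$ miss $M_\alpha$.
- Let $i<n$, and let $V$ witness that $T$ supports $U_i$. Then $V\cup(M-M_\alpha)$ witnesses that $T\cup(L-M_\alpha)$ supports $B_{e_i}$. Hence
$$(Q_i-T)\cap M_\alpha\subseteq S_{e_i}-\big(T\cup(L-M_\alpha)\big)\in J.$$

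It follows that $Z\cap(Q\,\triangle\,S_{e_0}\triangle\cdots\triangle\,S_{e_{n-1}})\in J$. But on $M_\alpha$, the set $Q$ agrees with $L\,\triangle\,T_{\alpha(0)}\triangle\cdots\triangle\,T_{\alpha(n-1)}$. So $Z\cap L\in J$, and $Z$ is computable. By the choice of $M_\alpha$, the split $X-Y_n$ is computable. ∎

**Theorem 6** (the Restriction Theorem of [5]). *For c.e. $A$, the relation $\hat X\le pY$, for $\hat X\in\mathcal S(pA)$ and $Y\in\mathcal S(A)$, is $\Sigma^0_3$.*

*Proof.* By Lemma 4(a), choose $C=\bigsqcup_nC_n\subseteq A$ such that every noncomputable split of $A$ meets every $C_n$ in a noncomputable set. Let $Y_n=\bigcup_{k<n}C_k$.

By Lemma 5, $\emptyset''$ can list the splits $\hat X$ of $pC$ such that $\hat X\le pY_n$ for some $n$. Let $\hat Y_m$ be the union of the first $m$ of them. The chains $(Y_n)$ and $(p^{-1}\hat Y_m)$ are cofinal in each other under $\le$. Comparisons in both directions are $\Sigma^0_3$, by Lemma 5 for $p$ and for $p^{-1}$.

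So $\emptyset''$ can find $n_0<n_1<\cdots$ and $m_0,m_1,\dots$ such that, with $H_i=p^{-1}\hat Y_{m_i}$,
$$H_i\le Y_{n_i}\subseteq Y_{n_i+1}\le H_{i+1}.$$
Call the pieces $C_{n_i}$ *selected*, and put $D_i=H_{i+1}-H_i$. Then $\emptyset''$ computes an index of $pD_i$. Modulo computable splits, $D_i$ contains $C_{n_i}$ and is covered by $C_{n_i}$ together with finitely many unselected pieces.

Let $X_0,X_1,\dots$ be a $\emptyset''$-computable list of all splits of $A$. Let $K$ be the $\Sigma^0_3$ ideal of $\mathcal S(C)$ generated by the unselected pieces and the sets $C_{n_i}\cap X_i$. For $X\in\mathcal S(A)$, use the test
$$X\cap D_i\in K.$$
By Lemma 3 this is $\Sigma^0_3$ in $i$ and an index of $pX$. It succeeds if $X\subseteq X_i$.

Conversely, if it succeeds, then $(X-X_i)\cap C_{n_i}\in K$. This set misses all the listed generators, so it is computable. Hence $X\le X_i$. ∎

## 4. Matching labelled sets

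**Theorem 7.** *Let $A_0,A_1$ be infinite c.e. sets, regarded as lying in disjoint copies of $\omega$. Suppose each $x\in A_0\cup A_1$ has a label $\ell(x)\in2^\omega$, computable uniformly in $x$. Suppose also that every string is a prefix of $\ell(x)$ for infinitely many $x\in A_0$ iff it is so for infinitely many $x\in A_1$.*

*Then there is an effective bijection $q:A_0\to A_1$ such that, for each $n$, we have $\ell(qx){\restriction}n=\ell(x){\restriction}n$ for almost all $x$.*

### States

Call the elements of $A_i$ the *balls of side $i$*. Once it has arrived in $A_i$, a ball $x$ has a *state* in $2^\omega$. Position $3e+2$ holds $\ell(x)(e)$, and all other positions start at $0$.

On side $i$, the *opponent* switches position $3e+i$ to $1$ after $x$ appears in $W_e$. The positions $3e+1-i$ are *ours* to switch to $1$. Schedule all arrivals and opponent's moves computably, one per stage.

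For sequences of equal length, write $\sigma\preceq_i\tau$ if $\tau$ results from $\sigma$ by switching on zero or more positions that are ours on side $i$. Thus our moves on side $i$ and the opponent's moves on side $1-i$ both go up in $\preceq_i$.

A ball is *in* a string $\sigma$ if its current state extends $\sigma$. It *settles* in $\sigma$ if its limit state does. A ball $x$ of side $i$ *can be moved to the target* $\tau$ if $|\tau|\le x$ and $x$ is in some $\sigma\preceq_i\tau$. The move overwrites $\sigma$ with $\tau$.

We shall arrange the following.

> (†) If infinitely many balls settle in $\sigma$, then infinitely many do so on each side.

This suffices. Alternating sides, take the least unmatched ball $x$. Let $\sigma$ be the longest string of length at most $x$ in which $x$ and infinitely many other balls settle. Match $x$ with an unmatched ball of the other side that settles in $\sigma$. This defines $q$.

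For each $n$, almost all matched pairs agree on the first $n$ bits of their limit states. So labels are matched as required. Also $q(W_e\cap A_0)$ differs finitely from the set of balls of side $1$ whose position $3e$ is ever switched on, and that set is c.e. uniformly in $e$. The same argument applies to $q^{-1}$.

### Construction

A string $\nu$ *watches* side $|\nu|\bmod2$. During stage $s$, let $r(\nu)$ be the least ball $x\ge|\nu|$ of the watched side that was in $\nu$ at the start of the stage. If there is none, let $r(\nu)=s$.

Call $\nu$ *dead* if no ball $x\ge|\nu|$ of the watched side settles in $\nu$. If $\nu$ is dead then $r(\nu)\to\infty$, and otherwise $r(\nu)$ is bounded. Call $\nu$ *critical* if it is dead and has no dead proper prefix.

Say that $\nu$ currently *rejects* $x$ if $x$ is on the unwatched side, $x$ is in $\nu$, and $x<r(\nu)$.

We want to move rejected balls out of $\nu$. To find a way out, we put a ball of the watched side into a similar state and hold it until the opponent moves it out. A request to do this is a *probe* $(\nu,\sigma)$, where $\nu\subseteq\sigma$. Probes are numbered in order of creation, and the same pair may be created repeatedly.

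A ball that is not held is *free*. Each side also has a set of *licensed* strings, initially empty.

After the scheduled event of a stage, repeatedly apply the first applicable rule below until none applies. Resolve choices in any computable way.

1. **Release.** Free a ball held by a probe $(\nu,\sigma)$ if it has left $\nu$ or is rejected by a proper prefix of $\nu$.

2. **Report.** If a free ball $x\ge|\sigma|$ is in $\sigma$ and has not yet reported $\sigma$, it *reports* $\sigma$. License $\sigma$ on the other side. If this is the first report of $\sigma$ from this side, create a probe $(\nu,\sigma)$ for each $\nu\subseteq\sigma$ that watches the other side.

3. **Probe.** Run the first probe that has not been run and can be. The $k$th probe $(\nu,\sigma)$ can be run if $k<r(\nu)$ and some free ball $y\ge k$ on the side watched by $\nu$ can be moved to $\sigma$. To run it, move $y$ to $\sigma$ and hold it.

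4. **Evict.** Suppose $\nu$ rejects a free ball $x$, and $x$ can be moved to a string $\tau\not\supseteq\nu$ that is licensed on its side and satisfies
$$|\tau|\ge|\nu|,\qquad|\tau|\ge r(\mu)\ \text{ for all }\mu\subsetneq\nu.$$
Move $x$ to a longest such $\tau$. If the previous target $\tau'$ of $x$, under rule 3 or 4, was longer than $\tau$, say that $\tau'$ *fails* on this side. In that case revoke any licence of $\tau'$ on this side, and create a probe $(\nu,\sigma)$, where $\sigma$ is the string of length $|\tau'|$ that $x$ was in just before the eviction.

A ball $x$ is evicted at most $x$ times, serves at most $x+1$ probes, and makes finitely many reports. So each stage ends.

Say that $\sigma$ *recurs* on a side if infinitely many balls of that side report it. We record four facts.

**(F1)** A free ball $x$ reports all prefixes of its state of length at most $x$ before it is moved again. Hence, if arbitrarily long extensions of $\sigma$ are reported on a side, then $\sigma$ recurs there.

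**(F2)** Every target used on one side has been reported on the other.

**(F3)** If $\nu$ evicts infinitely many balls to targets of bounded length, then $\nu$ is critical.

**(F4)** Let $\nu$ be critical and watch side $i$. If some $\sigma'\preceq_i\sigma$ recurs on side $i$, then every probe $(\nu,\sigma)$ that is created is run. Among all probes with first entry $\nu$ that are run, almost every probe $(\nu,\sigma)$ has its ball later report some $\tau\succeq_{1-i}\sigma$ with $\tau\not\supseteq\nu$.

The first three facts are immediate from the rules. For (F4), suppose the $k$th probe $(\nu,\sigma)$ is waiting. Each sufficiently late report of $\sigma'$ on side $i$ causes a probe numbered at most $k$ to run, so the $k$th probe eventually runs.

The ball of a probe $(\nu,\sigma)$ cannot settle in $\nu$, so it is released. If the probe's number is large, the ball is too large ever to be rejected by a proper prefix of $\nu$. It is therefore released because the opponent has moved it out of $\nu$, and it then makes the required report.

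### Verification

Throughout, $j=1-i$.

**Claim 1.** *Each string fails only finitely often.*

*Proof.* Suppose $\tau$ fails infinitely often on side $j$. Among such strings of its length, choose $\tau$ with the most $1$s.

First, $\tau$ recurs on side $i$. It is the target of infinitely many moves on side $j$. If infinitely many of these are evictions, its licence is restored infinitely often, each time by a new ball of side $i$. Otherwise infinitely many probes with target $\tau$ are created by evictions on side $i$, and the evicted balls have reported $\tau$.

Infinitely many of the failures of $\tau$ create the same pair $(\nu,\sigma)$. Here $\tau\preceq_i\sigma$, since only the opponent moves a ball between two consecutive moves of ours. The string $\nu$ watches side $i$ and is critical by (F3). By (F4), some $\tau^*\succeq_j\sigma$ with $\tau^*\not\supseteq\nu$ recurs on side $i$.

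Now $\tau^*$ has more $1$s than $\tau$, so it fails only finitely often on side $j$. It is therefore eventually licensed there forever. The late evictions under consideration could have used $\tau^*$, but they used shorter targets. This contradicts rule 4. ∎

Consequently, *a string that recurs on one side is eventually licensed forever on the other*. Also, each pair is created as a probe only finitely often.

**Claim 2.** *Let $\nu$ be critical and watch side $i$. Let $x_0,x_1,\dots$ be distinct balls of side $j$, each considered at a moment when it is free and in $\nu$. Suppose no string is the latest target of infinitely many of them. Then there are arbitrarily long strings $\tau\not\supseteq\nu$ such that $\tau$ recurs on side $i$ and infinitely many $x_n$ can be moved to $\tau$ at their moments.*

*Proof.* Let $\pi_n$ be the state of $x_n$ at its moment. Let $\pi_n'$ be its state just after our latest move of it, or on arrival if we have not moved it. Pass to a subsequence on which $\pi_n\to\pi$ and $\pi_n'\to\pi'$. Then $\pi'\preceq_i\pi$. We may also assume that either we have moved none of these balls, or the lengths of their latest targets tend to infinity.

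Every prefix of $\pi'$ recurs on side $i$. In the first case this follows from the hypothesis on labels and (F1). In the second it follows from (F2) and (F1).

For each $m\ge|\nu|$, the string $\pi{\restriction}m$ is reported on side $j$, so a probe $(\nu,\pi{\restriction}m)$ is created. By (F4), for all large $m$ some $\tau_m\succeq_j\pi{\restriction}m$ with $\tau_m\not\supseteq\nu$ is reported on side $i$.

A subsequence of the $\tau_m$ converges to some $\rho\succeq_j\pi$ with $\rho\not\supseteq\nu$. By (F1), every prefix of $\rho$ recurs on side $i$. The long prefixes of $\rho$ are as required. ∎

**Claim 3.** *Each string is a target only finitely often.*

*Proof.* Suppose $\tau$ is a target infinitely often on side $j$. Choose it shortest, and then with the fewest $1$s. Only finitely many probes have target $\tau$. So a single $\nu$ evicts infinitely many balls to $\tau$, and $\nu$ is critical by (F3).

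No string $\tau'$ is the previous target of infinitely many of these balls. If $\tau'$ were shorter than $\tau$, this would contradict the choice of $\tau$. The same holds if it had equal length, since it would have fewer $1$s. If it were longer, it would fail infinitely often.

Apply Claim 2 at the moments just before these evictions. Infinitely many of them had a longer licensed target available, contrary to rule 4. ∎

**Claim 4.** *Only finitely many balls settle in a critical string $\nu$.*

*Proof.* On the watched side this holds by definition. Suppose infinitely many balls of the other side settle in $\nu$. Each is eventually always rejected by $\nu$.

If one of them is held forever by a probe $(\mu,\sigma)$, then $\mu$ is comparable with $\nu$. The two strings watch different sides, so rule 1 forces $\mu\subsetneq\nu$. Only finitely many such probes are run, because $r(\mu)$ is bounded for these $\mu$.

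So infinitely many of the balls, say $x_0,x_1,\dots$, are eventually free forever. Consider $x_n$ at a moment after our last move of it, when it is free and its first $\max(n,|\nu|)$ bits are final.

Claims 3 and 2 give a string $\tau$ that is eventually licensed forever and is long enough to meet the length conditions of rule 4 at every stage. They also give an $n\ge|\tau|$ such that $x_n$ can be moved to $\tau$ at its moment, and hence at all later times. Rule 4 then applies at the end of every late stage, which is impossible. ∎

Finally, suppose infinitely many balls settle in $\sigma$. Extend $\sigma$ to some $\pi\in2^\omega$ all of whose prefixes have this property. By Claim 4, no prefix of $\pi$ is critical, so none is dead. Thus for every $m$, some ball $x\ge m$ of side $m\bmod2$ settles in $\pi{\restriction}m$. This proves (†) and Theorem 7. ∎

## 5. Proof of Theorem 1

If $A$ is finite, take $\lambda=p$. Assume it is infinite. Regard $A$ and $\hat A$ as the two sides, with fixed enumerations. "Small" refers to the side in question.

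Let $E_e=W_e\searrow A$ and $\hat E_e=W_e\searrow\hat A$. For a binary string $\sigma$, let $E_\sigma$ be the set of $x\in A$ whose memberships in $E_0,\dots,E_{|\sigma|-1}$ are given by $\sigma$. Define $\hat E_\tau$ likewise.

A *word* is a pair $w=(\sigma,\tau)$ of strings of equal length, viewed as a string over four letters. The balls that *fit* $w$ are those of $E_\sigma$ and those of $\hat E_\tau$. The *cells* of $w$ are the split $E_\sigma\cap p^{-1}\hat E_\tau$ and its image under $p$. Call $w$ *null* if its cells are computable.

**Lemma 8.** *There is an effective bijection $q:A\to\hat A$ such that, for every null word $(\sigma,\tau)$, both $E_\sigma\cap q^{-1}\hat E_\tau$ and $qE_\sigma\cap\hat E_\tau$ are computable.*

*Proof.* The word $(\sigma,\tau)$ is null iff $\hat E_\tau\le p(A-E_\sigma)$. So by Theorem 6 there is a $\Pi^0_2$ predicate $P$ such that $w$ is null iff $\exists k\,P(w,k)$.

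Call $w$ *bad* if $P(v,k)$ holds for some $v\subseteq w$ and $k\le|w|$. Bad words are null, and all sufficiently long extensions of a null word are bad. Badness is $\Pi^0_2$. Choose a computable $b(w,s)$, nondecreasing in $s$, that is unbounded exactly when $w$ is bad.

A ball $x$ *accepts* $w$ if it fits $w$, $|w|\le x$, and $b(v,t(x))\le x$ for all nonempty $v\subseteq w$. Acceptance passes to prefixes.

Count on each side the balls that have arrived by stage $s$ and accept $w$. Let $c(w,s)$ be the smaller count. Call $w$ *rich* if $c(w,s)\to\infty$. A non-null word has no bad prefix. It is therefore accepted by almost all balls that fit it, and so it is rich.

If $d$ is computable, nondecreasing and unbounded, then the balls of either side with $d(t(x))\le x$ form a computable set. This has two consequences.

- The balls accepting a given nonempty bad word form a small set on each side.
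- If $w$ is rich, then $c(w,t(x))\ge x$ outside a small set on each side.

*Labelling.* List all *requests* $(w,k)$ with $k\ge|w|$. Each may be served once on each side. Treat the balls in order of arrival.

Ball $x$ serves the first request $(w,k)$, unserved on its side, such that $x$ accepts $w$ and $k\le\min\{x,c(w,t(x))\}$. It then receives the label $\ell(x)=w$. If there is no such request, let $\ell(x)$ be a longest word $w$ accepted by $x$ with $c(w,t(x))\ge x$, or the empty word if there is none.

This labelling is computable, and it has three properties.

(i) *A rich word is the label of infinitely many balls on each side.* Each request for it is eventually served, since only finitely many requests precede it.

(ii) *A word $v$ that is not rich is a prefix of $\ell(x)$ for only finitely many $x$.* Some $N$ bounds $c(w,s)$ for all $w\supseteq v$ and all $s$. Such a ball either serves one of the finitely many requests with $|w|\le k\le N$, or is itself at most $N$.

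(iii) *For each $n$, the balls with $|\ell(x)|<n$ form a small set on each side.* For fixed $w$, the balls of one side serving requests $(w,k)$ form either a finite set or the range of a computable map $k\mapsto x_k\ge k$. In both cases the set is computable. For the remaining balls, note that the cells of the words of length $n$ partition each side. The null cells are small. In the cell of a non-null $w$, every ball outside a small set accepts $w$ and satisfies $c(w,t(x))\ge x$. If such a ball serves no request, its label has length at least $n$.

Append infinitely many blanks to each label, and code the five symbols by blocks of three bits. By (i) and (ii), Theorem 7 applies. Let $q$ be the resulting effective bijection.

Let $w=(\sigma,\tau)$ be null. Choose $n>|w|$ such that all extensions of $w$ of length $n$ are bad. For almost every $x\in E_\sigma\cap q^{-1}\hat E_\tau$, either both $\ell(x)$ and $\ell(qx)$ are shorter than $n$, or they share a prefix $v$ of length $n$. In the second case both $x$ and $qx$ accept $v$. So $v$ extends $w$ and is bad.

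Hence $E_\sigma\cap q^{-1}\hat E_\tau$ and its image under $q$ are both small. They are splits because $q$ is effective, so they are computable. ∎

Let $\lambda$ equal $q$ on $A$ and $p$ outside $A$. It remains to show that $\lambda$ is an automorphism.

Fix $e$. The set $(W_e-A)\cup E_e$ is c.e., so its image under $p$ is some $W_k$. Then $\hat E_k\subseteq pE_e$, and the set
$$V=(W_k-\hat A)\cup\hat E_k=p(W_e-A)\cup\hat E_k$$
is c.e.

Every word $(\sigma,\tau)$ with $\sigma(e)=0$ and $\tau(k)=1$ has empty cells, so it is null. Apply Lemma 8 to all such words of one fixed length greater than $e$ and $k$. It shows that $R=\hat E_k-qE_e$ is computable. Since $E_e\subseteq W_e\cap A$,
$$\lambda W_e=(V-R)\cup q(W_e\cap A),$$
and this set is c.e.

The conclusion of Lemma 8 is symmetric in the two sides, so the same argument shows that $\lambda^{-1}W_e$ is c.e. Thus $\lambda$ is an automorphism. It agrees with $p$ outside $A$ and is effective on $A$. ∎
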